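\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pB}{\mathsf{B}}
\newcommand{\pC}{\mathsf{C}}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\inter}[2]{{#1}{\to}{#2}{:}\mathsf{m}}
\newcommand{\snd}{\pA\pB{!}\mathsf{m}}
\newcommand{\rcv}{\pA\pB{?}\mathsf{m}}
\newcommand{\on}[1]{{\downarrow}_{#1}}
\newcommand{\Sint}{\Sigma_{\mathrm{int}}}
\newcommand{\ptp}{\mathsf{ptp}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\finex}{\hfill$\diamond$}

\title{A Short Proof of the Characterisation of Correctness\\
for Formal Choreographic Languages}
\author{Claude}
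\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Barbanera, Lanese, and Tuosto characterised the correctness of the
  system projected from a global language by a property called
  \emph{closure under unknown information}.
  We give a simpler, self-contained proof of their theorem, with infinite
  alphabets and infinite words allowed.
  The premise of the closure property turns out to hold exactly when the
  projected system can take the next interaction, and this one equivalence
  yields both directions.
  We also show that their theorem on communication properties needs an
  additional hypothesis, and we give a short proof of the amended statement.
\end{abstract}

\section{Introduction}\label{sec:intro}

A choreography describes a protocol as a whole, whereas each component
that runs the protocol sees only its own communications.
The basic question about a choreography is therefore whether its
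components, once put together, can do something that it does not allow.

The \emph{formal choreographic languages} of Barbanera, Lanese, and
Tuosto~\cite{BLT22,BLT23} pose this question without reference to any
syntax.
A choreography is a prefix-closed set $\LL$ of finite or infinite
sequences of interactions.
Each participant is given its projection of $\LL$, and the resulting
system is \emph{correct} if all its synchronous runs are in $\LL$.
The main theorem of the theory~\cite[Theorem~3.7]{BLT23} says that
correctness implies \emph{closure under unknown information} (CUI), and
that the converse holds if $\LL$ has only finite words or is closed under
limits.

The original proof is elementary, and it treats the two implications by
separate arguments.
Necessity of CUI is a calculation with projections.
Sufficiency is shown by contradiction, in two cases, by cutting an
incorrect run and two auxiliary runs at extremal prefixes.

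One argument is enough.
CUI is a rule of the form ``if $w\in\LL$ and a certain premise holds,
then $w\alpha\in\LL$'', where $\alpha$ is an interaction.
We observe that the premise is \emph{equivalent} to $w\alpha$ being a run
of the projected system.
So CUI says precisely that the system cannot leave $\LL$ in one step.
Its necessity then needs no further argument, and its sufficiency is an
induction on length followed by a passage to the limit.

\medskip\noindent\textbf{Contributions \& structure.}
Section~\ref{sec:fcl} fixes the notation.

Section~\ref{sec:correct} contains the proof of the characterisation
(Theorem~\ref{thm:main}).
It starts from the definitions and uses no other result.

Section~\ref{sec:prop} applies the characterisation to communication
properties.
The corresponding result~\cite[Theorem~5.7]{BLT23} fails for some
languages of finite words (Example~\ref{ex:deadlock}).
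We supply the missing hypothesis and obtain the four progress properties
from a single observation (Theorem~\ref{thm:ba}).

Section~\ref{sec:related} compares our proof with the original one and
credits the related ideas in supervisory control.
Section~\ref{sec:conc} concludes.

\section{Formal Choreographic Languages}\label{sec:fcl}

The notions defined in this paper are those of~\cite{BLT23}, restricted
to systems obtained by projection.

For an alphabet $\Sigma$, let $\Sigma^\infty$ be the set of its finite
and infinite words.
The letters $u,w,w_1,w_2$ always denote \emph{finite} words, while $z,z'$
denote arbitrary ones.
We write $\varepsilon$ for the empty word, $\preceq$ for the prefix order,
and $\prec$ for its strict part.

Fix disjoint, possibly infinite, sets $\mathfrak{P}$ of
\emph{participants} and $\mathfrak{M}$ of \emph{messages}.
Distinct $\pA,\pB\in\mathfrak{P}$ and a message
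$\mathsf{m}\in\mathfrak{M}$ give rise to an \emph{interaction}
$\inter{\pA}{\pB}$ and to two \emph{actions}, the output $\snd$ and the
input $\rcv$.
The set of interactions is $\Sint$, ranged over by $\alpha,\beta$.
We put $\ptp(\inter{\pA}{\pB})=\{\pA,\pB\}$ and extend $\ptp$ to words
and languages by taking unions.

\begin{definition}[Global language]
  A \emph{g-language} is a non-empty prefix-closed set
  $\LL\subseteq\Sint^\infty$ with $\ptp(\LL)$ finite.
\end{definition}

\begin{definition}[Projection]
  For $\alpha=\inter{\pA}{\pB}$, let
  \[
    \alpha\on{\pA}=\snd, \qquad
    \alpha\on{\pB}=\rcv, \qquad
    \alpha\on{\pX}=\varepsilon \quad\text{for } \pX\notin\{\pA,\pB\}.
  \]
  Words are projected letter by letter, and
  $\LL\on{\pX}=\{z\on{\pX}\mid z\in\LL\}$.
  The \emph{projected system} $\LL\on{}$ is the family
  $(\LL\on{\pX})_{\pX\in\ptp(\LL)}$.
\end{definition}

\begin{definition}[Semantics]
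  The set $\llbracket\LL\on{}\rrbracket$ of \emph{runs} of $\LL\on{}$,
  abbreviated to $\cl(\LL)$, consists of the words $z\in\Sint^\infty$ such
  that $\ptp(z)\subseteq\ptp(\LL)$ and $z\on{\pX}\in\LL\on{\pX}$ for every
  $\pX\in\ptp(\LL)$.
\end{definition}

Since $\LL\on{\pX}=\{\varepsilon\}$ for $\pX\notin\ptp(\LL)$, the two
requirements on a run merge into one:
\begin{equation}\label{eq:sem}
  z\in\cl(\LL) \iff
  z\on{\pX}\in\LL\on{\pX} \text{ for every } \pX\in\mathfrak{P}.
\end{equation}

\begin{remark}
  Non-emptiness is tacit in~\cite{BLT23}, whose proof takes the longest
  prefix of a run that lies in $\LL$.
  It has to be assumed: the empty language satisfies CUI vacuously, yet
  $\cl(\emptyset)=\{\varepsilon\}$.
  \finex
\end{remark}

\section{Correctness and Completeness}\label{sec:correct}

Throughout this section, $\LL$ is a g-language.

\begin{definition}[Correctness and completeness]
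  The system $\LL\on{}$ is \emph{correct} if $\cl(\LL)\subseteq\LL$, and
  \emph{complete} if $\LL\subseteq\cl(\LL)$.
\end{definition}

Completeness always holds, by~\eqref{eq:sem}.
Correctness is governed by the next two notions.

\begin{definition}[CUI]
  We say that $\LL$ is \emph{closed under unknown information} if, for
  every $w\in\LL$ and every $\alpha=\inter{\pA}{\pB}$, we have
  $w\alpha\in\LL$ whenever
  \begin{equation}\label{eq:premise}
    \text{there are } w_1\alpha,\ w_2\alpha\in\LL \text{ with }
    w_1\on{\pA}=w\on{\pA} \text{ and } w_2\on{\pB}=w\on{\pB}.
  \end{equation}
\end{definition}

In~\cite{BLT23} the word $w$ may also be infinite.
This adds no constraint, because appending $\alpha$ to an infinite word
leaves it unchanged.

\begin{definition}[Continuity]
  We call $\LL$ \emph{continuous} if it contains every infinite word that
  has infinitely many prefixes in $\LL$.
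  It is an \emph{sc-language} (standard or continuous) if it contains no
  infinite word or is continuous.
\end{definition}

\begin{theorem}[Characterisation of correctness]\label{thm:main}
  If $\LL\on{}$ is correct, then $\LL$ is CUI.
  If $\LL$ is a CUI sc-language, then $\LL\on{}$ is correct.
\end{theorem}

\begin{proof}
  Projection works letter by letter, so a non-empty finite prefix of
  $z\on{\pX}$ equals $(u\beta)\on{\pX}$, where $u\beta\preceq z$ ends at
  the interaction that produces its last action.
  As $\LL$ is prefix-closed,
  \begin{equation}\label{eq:local}
    \begin{array}{c}
      \text{every non-empty finite prefix of a word of } \LL\on{\pX}
      \text{ is } (u\beta)\on{\pX}\\
      \text{for some } u\beta\in\LL \text{ with } \pX\in\ptp(\beta).
    \end{array}
  \end{equation}
  In particular each $\LL\on{\pX}$ is prefix-closed, and
  by~\eqref{eq:sem} so is $\cl(\LL)$.

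  For $w\in\LL$ and $\alpha=\inter{\pA}{\pB}$ we have
  \[
    w\alpha\in\cl(\LL)
    \iff
    (w\alpha)\on{\pA}\in\LL\on{\pA} \text{ and }
    (w\alpha)\on{\pB}\in\LL\on{\pB}
    \iff
    \text{\eqref{eq:premise} holds}.
  \]
  The first equivalence is~\eqref{eq:sem}, since
  $(w\alpha)\on{\pX}=w\on{\pX}\in\LL\on{\pX}$ for all other $\pX$.
  For the second, \eqref{eq:premise} says that the two memberships are
  witnessed by words of $\LL$ ending in $\alpha$.
  Whenever they hold, \eqref{eq:local} provides such witnesses, because
  the last action, $\snd$ or $\rcv$, forces $\beta=\alpha$.
  Hence CUI is the statement
  \begin{equation}\label{eq:step}
    w\in\LL \text{ and } w\alpha\in\cl(\LL)
    \implies w\alpha\in\LL
    \qquad\text{for all } w \text{ and } \alpha.
  \end{equation}

  This is a special case of $\cl(\LL)\subseteq\LL$, which proves the first
  claim.
  Conversely, assume~\eqref{eq:step} and let $z\in\cl(\LL)$.
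  The finite prefixes of $z$ are in $\cl(\LL)$, so they are in $\LL$ by
  induction from $\varepsilon\in\LL$.
  If $z$ is finite we are done.
  Otherwise $z\on{\pX}\in\LL\on{\pX}$ is infinite for one of the finitely
  many $\pX\in\ptp(\LL)$, so $\LL$ contains an infinite word.
  Being an sc-language, $\LL$ is then continuous, and $z\in\LL$.
\end{proof}

Statement~\eqref{eq:step} concerns finite words only, and the sc
hypothesis enters only in the last sentence of the proof.
So we have also shown the following.

\begin{corollary}\label{cor:finite}
  A g-language $\LL$ is CUI if and only if $\LL$ and $\cl(\LL)$ have the
  same finite words.
\end{corollary}

Neither hypothesis used in the passage to the limit can be removed.
For the sc hypothesis, see~\cite[Example~3.8]{BLT23}.
The next example deals with the number of participants.

\begin{example}[Finiteness matters]
  Take distinct participants $\pA_0,\pA_1,\dots$, put
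  $\alpha_i=\inter{\pA_i}{\pA_{i+1}}$, and let $\LL$ be the set of finite
  prefixes of $z=\alpha_0\alpha_1\cdots$.
  In a run, each $\alpha_i$ occurs at most once, and $\alpha_{i+1}$ occurs
  only after $\alpha_i$.
  Thus every run is a prefix of $z$, and~\eqref{eq:step} holds.
  Moreover $\LL$ has no infinite word.
  Yet $z\in\cl(\LL)\setminus\LL$, since each $z\on{\pA_i}$ is the
  projection of a finite prefix of $z$.
  \finex
\end{example}

\section{Communication Properties by Construction}\label{sec:prop}

A correct system may still leave a participant waiting forever.
We recall the properties that exclude this.

A word is \emph{maximal} in a language if it belongs to the language and
has no proper extension there.
A \emph{continuation} of $w\in\cl(\LL)$ is a word $z$ with
$wz\in\cl(\LL)$.
We call it maximal if $wz$ is maximal in $\cl(\LL)$, and we say that it
\emph{involves} $\pX$ if $z\on{\pX}\neq\varepsilon$.
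A participant $\pX$ is \emph{pending} after $w$ if $w\on{\pX}$ is not
maximal in $\LL\on{\pX}$.

\begin{definition}[Communication properties]\label{def:props}
  The system $\LL\on{}$ is \emph{harmonic} if
  $\LL\on{\pX}\subseteq\cl(\LL)\on{\pX}$ for all $\pX$.
  The other four properties require the following, whenever $\pX$ is
  pending after $w\in\cl(\LL)$.
  \begin{itemize}
  \item \emph{Lock-freedom}: some continuation of $w$ involves $\pX$.
  \item \emph{Strong lock-freedom}: every maximal continuation of $w$
    involves $\pX$.
  \item \emph{Starvation-freedom}: every infinite continuation of $w$
    involves $\pX$.
  \item \emph{Deadlock-freedom}: $w$ is not maximal in $\cl(\LL)$.
  \end{itemize}
\end{definition}

\begin{definition}[Branch-awareness]
  A g-language is \emph{branch-aware} if it has no maximal words $z,z'$
  such that $z\on{\pX}\prec z'\on{\pX}$ for some participant $\pX$.
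\end{definition}

According to~\cite[Theorem~5.7]{BLT23}, the projection of a branch-aware
CUI sc-language has all five properties.
The proof given there extends words to maximal ones.
This is not always possible in a language of finite words, and the
statement can then fail.

\begin{example}[Maximal extensions matter]\label{ex:deadlock}
  Let $\alpha=\inter{\pA}{\pB}$, $\beta=\inter{\pA}{\pC}$, and
  \[
    \LL=\{\alpha\}\cup\{\beta^n\mid n\geq 0\}.
  \]
  This is an sc-language, as all its words are finite.
  It is CUI, because $\pA$ is the sender of every interaction and so
  $w_1\on{\pA}=w\on{\pA}$ forces $w_1=w$ in~\eqref{eq:premise}.
  It is branch-aware, because $\alpha$ is its only maximal word.
  By Theorem~\ref{thm:main} and completeness, $\cl(\LL)=\LL$.
  So $\alpha$ is a maximal run after which $\pC$ is pending, and
  $\LL\on{}$ is not deadlock-free.
  \finex
\end{example}

It suffices to assume that the extensions exist.

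\begin{theorem}[Consequences of branch-awareness]\label{thm:ba}
  Let $\LL$ be a branch-aware CUI sc-language in which every word is a
  prefix of a maximal word.
  Then $\LL\on{}$ has the five properties of Definition~\ref{def:props}.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:main} and completeness, $\cl(\LL)=\LL$, which gives
  harmonicity.

  If $z$ is maximal in $\LL$, then $z\on{\pX}$ is maximal in
  $\LL\on{\pX}$.
  Indeed, if $z\on{\pX}\prec z'\on{\pX}$ with $z'\in\LL$, the same holds
  for a maximal extension of $z'$, against branch-awareness.

  Hence, if $\pX$ is pending after $w$, every maximal continuation of $w$
  lengthens $w\on{\pX}$.
  This is strong lock-freedom.
  Lock-freedom follows because a maximal continuation exists,
  starvation-freedom because infinite continuations are maximal, and
  deadlock-freedom because the continuation $\varepsilon$ does not involve
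  $\pX$.
\end{proof}

The added hypothesis holds in every continuous g-language.
To see this, extend a finite word within $\LL$, one letter at a time, for
as long as possible.
The process either stops at a maximal word or produces an infinite word,
which is in $\LL$ by continuity and is maximal.

\section{Related Work}\label{sec:related}

Theorem~\ref{thm:main} is due to Barbanera, Lanese, and
Tuosto~\cite{BLT22,BLT23}, and theirs is the only earlier proof of the
full statement that we know.
Our proof rests on the same elementary facts about prefixes and
projections; the saving comes from identifying CUI with~\eqref{eq:step}
before proving either implication.
For sufficiency, \cite{BLT23} starts from an incorrect run and its longest
prefix in $\LL$.
It then chooses two words of $\LL$ matching the whole run for the sender
and the receiver, cuts them at shortest suitable prefixes, and leaves the
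shape of these prefixes to the reader.
Here this is replaced by~\eqref{eq:local}, which concerns one participant
and mentions neither runs nor CUI.
The step that uses~\eqref{eq:local} is reversible, so the separate proof
of necessity disappears.
Finally, the finite argument is run once rather than under two cases on
$\LL$, and the counting behind~\cite[Fact~2.10]{BLT23} is included in the
last lines of the proof.

On finite words over a finite alphabet, the theorem has an older
counterpart in decentralised supervisory control, for which we rely on the
account of Komenda and Masopust~\cite{KM15}.
Regard each participant as a supervisor that observes and controls exactly
its own interactions, and let the plant allow every word.
Then the contrapositive of CUI is the \emph{coobservability} of Rudie and
Wonham~\cite{RW92}, while $\LL=\cl(\LL)$ is
\emph{separability}~\cite{WH91}, a special case of \emph{decomposability}.
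Rudie and Wonham showed that decomposability and coobservability coincide
under assumptions on the controlled and observed
events~\cite[Proposition~4.3]{RW92}, and~\cite[Theorem~1]{KM15} is a more
general form of the necessity direction.
Corollary~\ref{cor:finite} should therefore not be regarded as a new
result.
Likewise, \eqref{eq:step} has the shape of the \emph{controllability}
condition of Ramadge and Wonham~\cite{RW87}, and induction from such
one-step conditions is standard in that field.

The connection between CUI and the condition CC2 on message sequence
charts~\cite{AEY03} is noted in~\cite{BLT23}, where CUI is already
described as a stepwise form of CC2.
Synchronous realisability of transition systems, up to isomorphism or
bisimilarity, is studied in~\cite{CMT99,tBHP23}.
Li and Stutz~\cite{LS26} study the decidability and complexity of
synchronous realisability for trace languages presented by finite automata.

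\section{Concluding Remarks}\label{sec:conc}

CUI is correctness restricted to runs that extend a word of the
specification by one interaction.
Once this is seen, the characterisation of correctness reduces to an
induction and a limit.
Nothing in the argument depends on interactions being binary.
It applies whenever each interaction has a non-empty set of participants,
each of which sees one action that determines the interaction;
premise~\eqref{eq:premise} then asks for one witness per participant.

\medskip\noindent\textbf{Future work.}
The proof suggests a way to look for closure conditions under other
semantics: start from~\eqref{eq:step}, and express its hypothesis in terms
of $\LL$ alone.
We have not carried this out for asynchronous communication, where an
output and the matching input are no longer a single step.

\end{document}
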